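\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title[Interpolation and dimension functions for continuous fields]{Riesz interpolation and dimension functions for continuous fields over finite dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\K}{\mathrm{K}_0^*}
\newcommand{\C}{\mathrm{C}}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\LDF}{\mathrm{LDF}}
\newcommand{\QT}{\mathrm{QT}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\Gb}{\Gamma_{\mathrm b}}
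\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
Let $A$ be a unital continuous field of C$^*$-algebras of stable rank one over a compact metric space of any finite dimension. We prove that the Grothendieck group of its Cuntz semigroup has Riesz interpolation. For separable $A$ we compute this group from the fibers and show that it is lattice ordered. We deduce that such a field satisfies the density conjecture of Blackadar and Handelman exactly when the radii of comparison of its fibers are bounded.
\end{abstract}

\maketitle

\section*{Introduction}

The dimension functions of a unital C$^*$-algebra $A$, introduced in \cite{Cu}, are the states on its Cuntz semigroup $\W(A)$, or equivalently on the ordered Grothendieck group $\K(A)$ of $\W(A)$. Blackadar and Handelman \cite{BH} conjectured that they form a simplex $\DF(A)$, and that the set $\LDF(A)$ of lower semicontinuous ones is dense in it.

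The first conjecture was long approached through a stronger property, namely Riesz interpolation in $\K(A)$. This was established in \cite{Per} for algebras of real rank zero and stable rank one, and in \cite{BPT} for simple, exact, finite, $\mathcal Z$-stable algebras. Antoine, Bosa, Perera and Petzka \cite[Theorems 3.7, 3.10 and 3.12]{ABPP} proved it for several classes of continuous fields with fibers of stable rank one. In each class, either the base has dimension at most two and there are further conditions on the base or the fibers, or the field is trivial with a simple ASH fiber of slow dimension growth. They also asked which C$^*$-algebras have this property \cite[Problem 3.13]{ABPP}. Antoine, Perera, Robert and Thiel \cite{APRT} proved it when $A$ itself has stable rank one. That leaves out most fields, since $\C([0,1]^2,D)$ never has stable rank one for unital $D$ \cite{NOP}. Recently Liu and Zhang \cite{LZ} showed that $\DF(A)$ is a Choquet simplex whenever it is nonempty; see also \cite[Section 7]{Ma}. Their argument takes place in the cone of rank functions and does not give interpolation in $\K(A)$. As for the second conjecture, it was verified for certain trivial fields in \cite[Theorem 4.5]{ABPP}, and by De Silva \cite{DS} when $A$ has finite radius of comparison or $\W(A)$ is almost unperforated.

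Let $X$ be any finite dimensional compact metric space, and let $A$ be any unital $\C(X)$-algebra whose fibers $A_x$ have stable rank one. We prove that \emph{$\K(A)$ is an interpolation group} (Theorem \ref{thm:interp}). If $A$ is separable, we prove that
\[
\K(A)\cong \mathrm G(\Gb(A)),
\]
the Grothendieck group of the bounded lower semicontinuous sections $x\mapsto f(x)\in\W(A_x)$, and that \emph{this group is lattice ordered} (Theorem \ref{thm:rep}). Both of these last statements fail over infinite dimensional spaces, even for fields of matrix algebras (Example \ref{ex}). We do not decide whether interpolation alone survives there. Finally, for separable $A$ as above,
\[
\LDF(A)\text{ is dense in }\DF(A)\quad\Longleftrightarrow\quad \sup_{x\in X}\rc(A_x)<\infty ,
\]
where $\rc$ is the radius of comparison (Theorem \ref{thm:dense}). The implication from right to left needs neither separability nor stable rank one.

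Let us describe the method. The proofs in \cite{ABPP} rest on computations of Cuntz semigroups from \cite{ABP,APS,Tik}. Over a general base the fibers do not determine $\W(A)$, as vector bundles show, so we work directly in the Grothendieck group. Using stable rank one, we build elements that are continuous only on the cells of finer and finer grids. We then encode all their jumps in a single matrix $Y$ over $A$, whose Schur complement at each point is the discontinuous element. This is a form of the linearization trick of ring theory, and its price is an auxiliary summand $Z$. The main issue is to keep $Z$ in a matrix algebra over $A$ although infinitely many grids are used. We achieve this by making the $k$-th correction factor through an element $h_k$, where the classes of the $h_k$ have bounded sum.

Section 1 contains the comparison tools. The matrix $Y$ and the interpolation theorem are in Section 2. In Section 3 we compute $\K(A)$, and in Section 4 we turn to dimension functions.

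\section{Comparison in the fibers}

Except in Example \ref{ex}, $X$ is a compact metric space of dimension $m<\infty$ and $A$ is a unital $\C(X)$-algebra, that is, a unital C$^*$-algebra with a unital embedding of $\C(X)$ into its center. This includes all unital continuous fields. We write $a(x)$ for the image of $a$ in the fiber $A_x=A/\C_0(X\setminus\{x\})A$. The function $x\mapsto\|a(x)\|$ is upper semicontinuous. Hence an element that is invertible at $x_0$ is invertible over a closed neighborhood of $x_0$. Every irreducible representation of $A$ factors through a fiber.

We refer to \cite{GP} for the basic theory of Cuntz comparison $\preceq$, of the semigroups $\W(A)\subseteq\Cu(A)$, and of compact containment $\ll$. For $t\in A\otimes\mathcal K$, not necessarily positive, $\la t\ra$ is the class of $t^*t$, and $t\preceq t'$ means $\la t\ra\le\la t'\ra$. Thus $t\preceq t'$ whenever $t$ is a limit of elements $vt'w$. Classes in Grothendieck groups are written with square brackets, and $[a]\le[b]$ in $\K(A)$ means that $a\oplus z\preceq b\oplus z$ for some $z\in M_\infty(A)_+$. For positive $a$ we put
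\[
a_{(\eps)}=(a-\eps)_+,\qquad \hat a(x)=\la a(x)\ra,\qquad \hat a_{(\eps)}(x)=\la a_{(\eps)}(x)\ra ,
\]
and $\her(a)$ denotes the hereditary subalgebra generated by $a$. Upper semicontinuity of the norm gives, for $a,b\in M_\infty(A)_+$ and $\eps>0$,
\begin{equation}\label{open}
\hat a(x_0)\le\hat b(x_0)\quad\Longrightarrow\quad \hat a_{(\eps)}\le\hat b\ \text{ near }x_0 .
\end{equation}

We use the following results on a unital C$^*$-algebra $D$.
\begin{enumerate}[(F1)]
\item $\W(D)=\{e\in\Cu(D)\mid e\le n\la1\ra\text{ for some }n\}$ \cite[Corollary 3.3]{LZ}.
\item If $e'\ll e\le f$ in $\Cu(D)$, then $e'+c\le f\le e+c$ for some $c$ \cite[Lemma 7.1]{RW}.
\item If $D$ has stable rank one, then $e+c\ll f+c$ implies $e\le f$ \cite[Theorem 4.3]{RW}.
\item If $D$ is separable of stable rank one, then any two elements of $\Cu(D)$ have an infimum, and $(e\wedge f)+c=(e+c)\wedge(f+c)$ \cite[Section 3]{APRT}.
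\end{enumerate}

\begin{lemma}\label{kernel}
Let $D$ be a unital C$^*$-algebra, $e\in D_+$ and $t\in D$. If $\pi(t)$ is injective on the range of $\pi(e)$ for every irreducible representation $\pi$, then $e\preceq te\preceq t$.
\end{lemma}
\begin{proof}
The closed left ideal $\overline{Dte}$ is the intersection of the left kernels of pure states that contain it \cite[2.9.5]{Dix}. By hypothesis, each of these left kernels contains $e$.
\end{proof}

\begin{definition}
Let $a\in D_+$ and $s>0$. We say that $t\in D$ is \emph{injective on $\{a\ge s\}$} if $t^*t+(s-a)_+$ is invertible.
\end{definition}

Equivalently, $\pi(t)$ is injective on $\ker\pi((s-a)_+)$ for every irreducible $\pi$. This kernel contains the range of $\pi(a_{(s)})$, and $\varphi(a)$ acts on it as the identity if $\varphi=1$ on $[s,\infty)$. The condition is open in $t$. For elements of $A$, if it holds in one fiber then it holds in all nearby fibers.

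The case $n=1$ of the next result is the usual coloring argument; compare \cite[Proposition 3.5]{SV}.

\begin{proposition}\label{band}
If $a,b\in M_\infty(A)_+$ and $\hat a\le\hat b$, then $n\la a\ra\le(n+m)\la b\ra$ for all $n\geq 1$. In particular, $d(a)\le d(b)$ for all $d\in\DF(A)$.
\end{proposition}
\begin{proof}
Passing to matrices, assume $a,b\in A$. Fix $s>0$. For each $x$ there is $w\in A$ with $\|(a-w^*bw)(x)\|<s$, and then $b^{1/2}w$ is injective on $\{a\ge s\}$ in the fibers near $x$. Since $\dim X=m$, we obtain a finite open cover $\mathcal U_0\cup\dots\cup\mathcal U_m$, with each $\mathcal U_l$ consisting of disjoint sets, and elements $t_U\in b^{1/2}A$ that are injective on $\{a\ge s\}$ at all points of $U$. Let $(\lambda_U)$ be a subordinate partition of unity. Put $T_l=\sum_{U\in\mathcal U_l}\lambda_Ut_U$ for $0\le l\le m$, and $T_l=0$ otherwise. Let $T$ be the $(n+m)\times n$ matrix $(T_{p-q})_{p,q}$. Then $\la T\ra\le(n+m)\la b\ra$.

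Fix an irreducible representation of $A$. In it, each $T_l$ is either zero or injective on the range of $a_{(s)}$, and the latter occurs for some $l$. Let $l$ be the first such index. Let $\xi=(\xi_1,\dots,\xi_n)\neq0$ have entries in that range, and let $\xi_q$ be its first nonzero entry. Then $(T\xi)_{l+q}=T_l\xi_q\ne0$. By Lemma \ref{kernel}, $n\la a_{(s)}\ra\le\la T\ra$. Now let $s\to0$.
\end{proof}

\begin{lemma}\label{perturb}
Let $D$ be unital of stable rank one, and let $a\preceq b$ in $D_+$. Let $t\in bD$, $r\in D$ and $s>0$. Then there are elements $\beta\in bD$ of arbitrarily small norm such that $t+\beta(1-rt)$ is injective on $\{a\ge s\}$.
\end{lemma}
\begin{proof}
Let $\varphi\colon[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,s/2]$ and to $1$ on $[s,\infty)$. By \cite[Proposition 2.4]{Ror} there is a unitary $v\in D$ with $v\varphi(a)v^*\in\her(b)$. Then $t\varphi(a)v^*\in\her(b)$. As $\her(b)$ has stable rank one, this element can be approximated by an invertible $w\in\her(b)+\mathbb C1$. The element
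\[
y=t(1-\varphi(a)^2)+wv\varphi(a)
\]
lies in $\overline{bD}$ and is as close to $t$ as we wish. It acts as $wv$ on the kernel of $(s-a)_+$, so it is injective on $\{a\ge s\}$.

For $y$ close to $t$, the element $g=1+(y-t)r$ is invertible, and $y=gt+(y-t)(1-rt)$. Hence $g^{-1}y=t+\beta(1-rt)$, where
\[
\beta=g^{-1}(y-t)=(y-t)\bigl(1+r(y-t)\bigr)^{-1}\in\overline{bD}
\]
is small. Since $g^{-1}y$ is injective on $\{a\ge s\}$ and this condition is open, we may move $\beta$ into $bD$.
\end{proof}

\section{Piecewise continuous elements and Riesz interpolation}

Fix an embedding $X\subseteq[0,1]^N$. A \emph{grid} is the partition of $[0,1]^N$ into the relatively open faces, of all dimensions, of its subdivision into cubes of side $2^{-n}$. We call these faces \emph{cells}.

Suppose we are given grids $\Sigma_0,\Sigma_1,\dots$, each refining the previous one. Cells from different $\Sigma_k$ are regarded as different. Suppose also that we are given $h_k\in M_\infty(A)_+$ and $\alpha_\sigma\in M_\infty(A)$ for $k\ge1$ and $\sigma\in\Sigma_k$. Put $t_\sigma=0$ for $\sigma\in\Sigma_0$, and
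\begin{equation}\label{tower}
t_\sigma=t_\tau+\alpha_\sigma h_k\qquad(\sigma\in\Sigma_k,\ \sigma\subseteq\tau\in\Sigma_{k-1}).
\end{equation}
Let $\sigma_k(x)$ be the cell of $\Sigma_k$ containing $x$. The sections $x\mapsto t_{\sigma_k(x)}(x)$ jump from cell to cell. We now encode them in a matrix over $A$.

For $0\le l\le N$, let $S_{k,l}$ be the union of the cells of $\Sigma_k$ of dimension at most $l$. For an $l$-cell $\sigma\in\Sigma_k$, let $\lambda_\sigma(x)$ be the distance from $x$ to the closed set $S_{k,l}\setminus\sigma$. Summing over the $l$-cells of $\Sigma_k$, put
\[
\mu_{k,l}=\sum_\sigma\lambda_\sigma\in\C(X),\qquad \alpha_{k,l}=\sum_\sigma\lambda_\sigma\alpha_\sigma .
\]
If $l_k$ is the dimension of $\sigma_k(x)$, then
\begin{equation}\label{mu}
\mu_{k,l}(x)>0\iff l\le l_k,\qquad \alpha_{k,l_k}(x)=\mu_{k,l_k}(x)\,\alpha_{\sigma_k(x)}(x).
\end{equation}
Consider the matrix, indexed by $0$ and the pairs $(k,l)$ with $k\geq1$, that sends a column $\xi$ to the column with entries
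\begin{align*}
\text{row }0:&\qquad \textstyle\sum_{k,l}\alpha_{k,l}h_k\xi_{k,l},\\
\text{row }(k,0):&\qquad h_k\xi_0-\textstyle\sum_l\mu_{k,l}h_k\xi_{k,l},\\
\text{row }(k,l):&\qquad \mu_{k,l}h_k\xi_{k,l-1}\qquad(1\le l\le N).
\end{align*}
Let $Y_K$ be its finite submatrix given by the index $0$ and the pairs with $k\le K$, and let $Z_K=\bigoplus_{k\le K}\bigoplus_l\mu_{k,l}h_k$.

Multiply the rows and columns of index $(k,l)$ by numbers $\eps_k>0$. If these decrease fast enough, we obtain a matrix $Y$ with norm summable entries, and $Z=\bigoplus_{k,l}\eps_k\mu_{k,l}h_k$ has norm summable entries too. Both belong to the stabilization of $A$. Their finite corners converge to them in norm, so
\begin{equation}\label{sup}
\la Y\ra=\sup_K\la Y_K\ra,\qquad \la Z\ra=\sup_K\la Z_K\ra\le(N+1)\sum_k\la h_k\ra ,
\end{equation}
and likewise in every fiber.

\begin{lemma}\label{linear}
Let $K\ge1$.
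\begin{enumerate}[\rm(i)]
\item $\la Y_K(x)\ra=\la t_{\sigma_K(x)}(x)\ra+\la Z_K(x)\ra$ for all $x\in X$.
\item Suppose that all $h_k$ and $\alpha_\sigma$ lie in $A$. Let $a\in A_+$ and $s>0$. If $t_{\sigma_K(x)}(x)$ is injective on $\{a(x)\ge s\}$ for every $x$, then $a_{(s)}\oplus Z_K\preceq Y_K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Evaluate everything at $x$ and use \eqref{mu}. The rows and columns $(k,l)$ with $l>l_k$ vanish. Rescale the rows $(k,l)$ with $1\le l\le l_k$, and use them to remove the variables $\xi_{k,l}$ with $l<l_k$ from the other rows. Then add $\alpha_{\sigma_k(x)}$ times row $(k,0)$ to row $0$, for each $k\le K$. After these invertible row operations, the remaining rows of $Y_K(x)$ are
\begin{equation}\label{rows}
t_{\sigma_K(x)}\xi_0,\qquad h_k\xi_0-\mu_{k,l_k}h_k\xi_{k,l_k},\qquad h_k\xi_{k,l}\quad(l<l_k).
\end{equation}

(i): Column operations remove the terms $h_k\xi_0$. Up to permutations and nonzero scalars, what is left is the direct sum of $t_{\sigma_K(x)}(x)$ and of $l_k+1$ copies of $h_k(x)$ for each $k\le K$. These copies make up $Z_K(x)$, up to scalars.

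(ii): Take an irreducible representation of $A$, factoring through $A_x$, and a vector $\xi$ in the range of $a_{(s)}\oplus Z_K$ with $Y_K\xi=0$. Then $\xi_{k,l}=0$ for $l>l_k$, and all the expressions in \eqref{rows} vanish. The first gives $\xi_0=0$. The others then give $h_k\xi_{k,l}=0$ for $l\le l_k$. As $\xi_{k,l}$ is in the range of $h_k$, we get $\xi=0$. Apply Lemma \ref{kernel}.
\end{proof}

\begin{proposition}\label{main}
Assume that the fibers of $A$ have stable rank one. Let $a_1,a_2,b\in M_n(A)_+$ satisfy $\hat a_1,\hat a_2\le\hat b$. Then there are finite matrices $z\geq0$ and $y$ over $A$ such that $yy^*\in\her(b\oplus z)$ and
\[
a_i\oplus z\preceq y\preceq(a_1+a_2)\oplus z\qquad(i=1,2).
\]
\end{proposition}
\begin{proof}
We may assume $n=1$ and $\|a_i\|\le1$. Put $s_j=2^{1-j}$ for $j\geq0$. Let $\varphi_j\geq 0$ be continuous, equal to $0$ on $[0,s_{j+1}]$ and to $1$ on $[s_j,\infty)$. For $k=2(j-1)+i$, with $j\ge1$ and $i\in\{1,2\}$, put
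\[
h_k=(s_{j-1}-a_i)_+\,\varphi_j(a_i).
\]
This function of $a_i$ vanishes outside $(s_{j+1},s_{j-1})$. Hence $h_kh_{k'}=0$ if $k\ne k'$ and $k\equiv k'\pmod 4$.

We construct grids $\Sigma_k$ and elements $\alpha_\sigma\in bA$ with the following property.
\begin{quote}
$(*)_k$\quad For $\sigma\in\Sigma_k$ and $x\in X\cap\overline\sigma$, the element $t_\sigma(x)$ is injective on $\{a_1(x)\ge s_{\lceil k/2\rceil}\}$ and on $\{a_2(x)\ge s_{\lfloor k/2\rfloor}\}$.
\end{quote}
Since $s_0=2$, property $(*)_0$ holds for any grid. Assume $(*)_{k-1}$, where $k=2(j-1)+i$. Fix $\tau\in\Sigma_{k-1}$ and $x\in X\cap\overline\tau$, and work in $A_x$. Put
\[
t=t_\tau(x),\qquad \rho=\bigl(t^*t+(s_{j-1}-a_i)_+\bigr)^{-1},\qquad r=\rho t^* ,
\]
so that $1-rt=\rho(s_{j-1}-a_i)_+$. Lemma \ref{perturb} gives a small $\beta\in b(x)A_x$ such that $t+\beta\rho(s_{j-1}-a_i)_+$ is injective on $\{a_i\ge s_j\}$. So is $t+\beta\rho h_k$, because $\varphi_j=1$ on $[s_j,\infty)$. If $\beta$ is small enough, the condition for the other index is preserved. Lift $\beta\rho$ to $\alpha\in bA$. Then $t_\tau+\alpha h_k$ satisfies both conditions of $(*)_k$ on a neighborhood of $x$.

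These neighborhoods cover the compact set $X\cap\overline\tau$, and there are finitely many $\tau$. By the Lebesgue number lemma, we can choose $\Sigma_k$ so fine that, for each cell $\sigma\subseteq\tau$, the set $X\cap\overline\sigma$ is empty or lies in one of them. Let $\alpha_\sigma$ be zero in the first case and the corresponding $\alpha$ in the second. This gives $(*)_k$.

Form $Y$ and $Z$. By Lemma \ref{linear}(ii), $(a_i-s_j)_+\oplus Z_{2j}\preceq Y_{2j}$ for all $j$. So $a_i\oplus Z\preceq Y$ by \eqref{sup}.

The entries of $Y$ in row $0$ lie in $bA$. Those in row $(k,l)$ lie in $\mu_{k,l}h_kA$, where for $l=0$ we use that $\mu_{k,0}$ is invertible. Hence $YY^*\in\her(b\oplus Z)$. The entries in column $0$ lie in $\overline{A(a_1+a_2)}$. Those in column $(k,l)$ lie in $\overline{A\mu_{k,l}h_k}$, because $\mu_{k,l+1}$ and the $\lambda_\sigma$ of the $l$-cells vanish wherever $\mu_{k,l}$ does. Hence $Y^*Y\in\her((a_1+a_2)\oplus Z)$.

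It remains to pass to finite matrices. Put
\[
z=\bigoplus_{p=1}^4\ \bigoplus_{l=0}^N\ \sum_{k\equiv p\ (\mathrm{mod}\ 4)}\eps_k\mu_{k,l}h_k\ \in M_{4(N+1)}(A).
\]
The terms in each inner sum are orthogonal, so $Z=w^*w$ and $z=ww^*$ for some $w\in A\otimes\mathcal K$. Let $w=V|w|$ be the polar decomposition. Conjugation by $1\oplus V$ is an isomorphism from $\her(1\oplus Z)$ onto $\her(1\oplus z)$. It preserves Cuntz classes and sends $e\oplus Z$ to $e\oplus z$ for $e\in A$. Let $y$ be the image of $Y$.
\end{proof}

\begin{theorem}\label{thm:interp}
Let $X$ be a finite dimensional compact metric space, and let $A$ be a unital $\C(X)$-algebra whose fibers have stable rank one.
\begin{enumerate}[\rm(i)]
\item If $a,b\in M_\infty(A)_+$ and $a(x)\preceq b(x)$ for all $x$, then $[a]\le[b]$ in $\K(A)$.
\item $\K(A)$ is an interpolation group.
\end{enumerate}
\end{theorem}
\begin{proof}
(i): Apply Proposition \ref{main} with $a_1=a_2=a$. It shows that $a\oplus z$ is Cuntz equivalent to the element $yy^*$ of $\her(b\oplus z)$.

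(ii): After a translation, an interpolation problem in $\K(A)$ has the form $[a_1],[a_2]\le[b_1],[b_2]$, with $a_i\preceq b_j$ for all $i,j$. By the proof of (i), there are $z_i$ such that $a_i\oplus z_i$ is Cuntz equivalent to a positive element of $\her(b_2\oplus z_i)$. Add the summand $z_1\oplus z_2$ to all four elements and change the representatives of the first two. We may then assume that $a_1,a_2\in\her(b_2)$, so that $a_1+a_2\preceq b_2$. Proposition \ref{main}, applied with $b=b_1$, now gives
\[
[a_1],[a_2]\le[y]-[z]\le[b_1],[b_2].\qedhere
\]
\end{proof}

\begin{remark}
The unit is not needed in Theorem \ref{thm:interp}. One can work in the fiberwise unitization $A\oplus\C(X)$, since the entries of $y$ and $z$ lie in the ideal generated by $a_1$ and $a_2$.
\end{remark}

\section{Lower semicontinuous sections and the Grothendieck group}

Up to and including Theorem \ref{thm:rep}, we assume that $A$ is separable and that its fibers have stable rank one. The following is a bounded version of the continuous sections of \cite{ABP}.

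\begin{definition}
Let $\Gb(A)$ be the set of maps $x\mapsto f(x)\in\W(A_x)$ such that:
\begin{enumerate}[\rm(i)]
\item there is $n$ with $f(x)\le n\la1\ra$ for all $x$;
\item whenever $e\ll f(x_0)$, there is $a\in M_\infty(A)_+$ with $e\ll\hat a(x_0)$ and $\hat a\le f$ near $x_0$.
\end{enumerate}
\end{definition}

Multiplying $a$ by a function in $\C(X)$, we can arrange that $\hat a\le f$ everywhere. With pointwise operations, $\Gb(A)$ is an ordered semigroup containing every $\hat a$. For $f\in\Gb(A)$ and $\eps>0$, condition (ii) and \eqref{open} give
\begin{equation}\label{open2}
\hat a(x_0)\le f(x_0)\quad\Longrightarrow\quad\hat a_{(\eps)}\le f\ \text{ near }x_0.
\end{equation}
If $A=\C(X,D)$, then (ii) says that all the sets $\{x\mid e\ll f(x)\}$ are open. Indeed, the sections $\hat a$ have this property, and for the converse one takes $a$ constant. So in this case $\Gb(A)$ is the semigroup $\mathrm{Lsc}_{\mathrm b}(X,\W(D))$ of \cite{ABPP}.

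Fix $f\in\Gb(A)$, and put $\mathcal F=\{a_{(\eps)}\mid a\in M_\infty(A)_+,\ \hat a\le f,\ \eps>0\}$. We first exhaust $f$ by increments with bounded sum.

\begin{lemma}\label{increments}
There are finite sets $\mathcal C_k\subseteq\mathcal F$ for $k\in\mathbb Z$, with $\mathcal C_k=\{0\}$ for $k\le0$, and elements $h_k\in M_\infty(A)_+$ for $k\ge1$, such that:
\begin{enumerate}[\rm(a)]
\item for all $k$ and $x_0$ there are $c\in\mathcal C_k$ and $\eta>0$ such that $\hat b\le\hat c_{(\eta)}$ near $x_0$ for all $b\in\mathcal C_{k-1}$;
\item if $e\ll f(x)$, then $e\le\hat c(x)$ for some $c\in\bigcup_k\mathcal C_k$;
\item for all $k\ge1$ and $x$ there is $c\in\mathcal C_{k-1}$ such that $\hat b(x)\le\hat c(x)+\hat h_k(x)$ for all $b\in\mathcal C_{k+1}$;
\item $\sum_k\la h_k\ra\in\W(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a dense sequence in $\mathcal F$. Suppose $\mathcal C_{k-1}$ is given, and let $x_0\in X$. Each member of $\mathcal C_{k-1}$ has the form $a_{(2\eps)}$ with $\hat a\le f$. The finitely many corresponding classes $\hat a_{(\eps)}(x_0)$ are compactly contained in $f(x_0)$. So they are all dominated by $\hat w_{(2\eta)}(x_0)$, for some $\eta>0$ and some $w$ with $\hat w\le f$. By \eqref{open}, $c=w_{(\eta)}$ satisfies the inequalities in (a) near $x_0$. Cover $X$ by finitely many such open neighborhoods. Let $\mathcal C_k$ consist of the corresponding elements $c$ and the $k$-th term of the dense sequence. This gives (a).

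If $e\ll f(x)$, then $e\le\hat a_{(2\eps)}(x)$ for some $\eps>0$ and some $a$ with $\hat a\le f$. Any term of the dense sequence at distance less than $\eps$ from $a_{(\eps)}$ dominates $a_{(2\eps)}$. This gives (b).

For each $k$ and $x$, choose $c\in\mathcal C_k$ as in (a) at the point $x$, and put $p_k(x)=\hat c(x)$. Then $p_k\le p_{k+1}\le f$, and $\hat b\le p_k$ for all $b\in\mathcal C_{k-1}$.

Fix $k\ge1$ and $x_0$. Choose $c\in\mathcal C_{k-1}$ and $v\in\mathcal C_{k+2}$ as in (a) at $x_0$, with a common $\eta$. Repeated use of (a) gives $\hat c(x_0)\le\hat v(x_0)$. By (F2) and (F1) there is $g\in M_\infty(A)_+$ with
\[
\hat c_{(\eta/2)}(x_0)+\hat g(x_0)\le\hat v(x_0)\le\hat c(x_0)+\hat g(x_0).
\]
Choose $\delta>0$ with $\hat v_{(\eta/2)}(x_0)\le\hat c(x_0)+\hat g_{(\delta)}(x_0)$. By \eqref{open} and (a), on a neighborhood of $x_0$ we have
\begin{align}
&p_{k-2}+\hat g_{(\delta)}\le\hat c_{(\eta)}+\hat g_{(\delta)}\le\hat v\le p_{k+3},\label{inc1}\\
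&\hat b\le\hat v_{(\eta)}\le\hat c+\hat g_{(\delta)}\qquad(b\in\mathcal C_{k+1}).\label{inc2}
\end{align}
Take a finite partition of unity $(\lambda_i)$ subordinate to these neighborhoods, with at most $m+1$ functions nonzero at any point. Let $g_i$ be the element $g_{(\delta)}$ of a neighborhood containing the support of $\lambda_i$, and put $h_k=\bigoplus_i\lambda_ig_i$. Then \eqref{inc2} gives (c), and \eqref{inc1} gives
\[
(m+1)p_{k-2}+\hat h_k\le(m+1)p_{k+3}.
\]
By induction, $\hat h_k+\hat h_{k-5}+\hat h_{k-10}+\dots\le(m+1)p_{k+3}\le(m+1)f$. If $f\le n\la1\ra$, it follows that $\sum_{k\le K}\hat h_k\le5(m+1)n\la1\ra$ for all $K$. Proposition \ref{band} yields $\sum_{k\le K}\la h_k\ra\le5(m+1)^2n\la1\ra$, and (d) follows from (F1).
\end{proof}

Call $t\in M_\infty(A)$ \emph{$f$-supported on $V\subseteq X$} if there is $e\in M_\infty(A)$, not necessarily positive, such that $e(x)t(x)=t(x)$ and $\la e(x)\ra\le f(x)$ for all $x\in V$. This implies $\la t(x)\ra\le f(x)$ on $V$.

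\begin{lemma}\label{step}
Let $t$ be $f$-supported on $V$, and let $x_0\in V$. Let $h\in M_\infty(A)_+$ and $c\in\mathcal F$ satisfy $th=0$ and $\hat c(x_0)\le\la t(x_0)\ra+\hat h(x_0)$. Given $\eta>0$, there are $\alpha\in M_\infty(A)$ and a neighborhood $U$ of $x_0$ such that $t+\alpha h$ is $f$-supported on $U\cap V$, and $c_{(\eta)}(x)\preceq(t+\alpha h)(x)$ for $x\in U$.
\end{lemma}
\begin{proof}
Let $e$ witness that $t$ is $f$-supported. The classes of $c(x_0)$ and $|e|_{(1/2)}(x_0)$ are compactly contained in $f(x_0)$. So both are dominated by $\hat q(x_0)$ for some $q=a_{(\eps)}$ with $\hat a\le f$. Choose $q'\in \C^*(a)_+$ with $q'q=q$. Take $n$ such that all these elements lie in $M_n(A)$, and put $D=M_n(A_{x_0})$.

Since $|e|_{(1/2)}(x_0)\preceq q(x_0)$, there are $v,w\in M_n(A)$ with $\|(e-vqw)(x_0)\|<1$. By stable rank one, we may take $v(x_0)$ invertible. Then $v$ and $g=1-e+vqw$ are invertible over a closed neighborhood $U$ of $x_0$. Let $R,R'\in M_n(A)$ restrict to $g^{-1}v$ and $v^{-1}g$ over $U$. On $V$ we have $gt=vqwt$, so $t=Rqwt$ on $U\cap V$. Therefore, for every $\alpha\in RqM_n(A)$, the element $Rq'R'$ shows that $t+\alpha h$ is $f$-supported on $U\cap V$.

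To choose $\alpha$ we work in $D$, omitting evaluation at $x_0$. Put $t_0=R^{-1}t\in qD$. Then $t_0h=0$ and $c\preceq|t_0|+h^2$. By \cite[Proposition 2.4]{Ror} there are $\delta>0$ and $y\in D$ such that
\[
y^*y=c_{(\eta/4)},\qquad b:=yy^*\in\her\bigl(|t_0|_{(\delta)}+h^2\bigr).
\]
Note that $b\preceq q$. Put $r=\max(|t_0|,\delta)^{-2}t_0^*$, so that $(1-rt_0)|t_0|_{(\delta)}=0$ and $(1-rt_0)h=h$. Lemma \ref{perturb} gives $\beta\in qD$ such that $t_1=t_0+\beta(1-rt_0)$ is injective on $\{b\ge\eta/4\}$. By Lemma \ref{kernel},
\[
c_{(\eta/2)}\sim b_{(\eta/4)}\preceq t_1b_{(\eta/4)}\preceq t_1\bigl(|t_0|_{(\delta)}+h^2\bigr)=(t_0+\beta h)\bigl(|t_0|_{(\delta)}+h\bigr).
\]
Lift $R\beta$ to $\alpha\in RqM_n(A)$. Then $c_{(\eta/2)}\preceq R(t_0+\beta h)=t+\alpha h$ at $x_0$. Finally, shrink $U$ using \eqref{open}.
\end{proof}

\begin{proposition}\label{realize}
For every $f\in\Gb(A)$ there are $y,z\in M_\infty(A)_+$ with $\hat y=f+\hat z$.
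\end{proposition}
\begin{proof}
Take $\mathcal C_k$ and $h_k$ from Lemma \ref{increments}, and place the $h_k$ in disjoint diagonal blocks. We construct $\Sigma_k$ and $\alpha_\sigma$ so that, for $\sigma\in\Sigma_k$, the element $t_\sigma$ of \eqref{tower} is $f$-supported on $X\cap\overline\sigma$, and
\[
b(x)\preceq t_\sigma(x)\qquad(b\in\mathcal C_k,\ x\in X\cap\overline\sigma).
\]
This is trivial for $k=0$. Let $\tau\in\Sigma_{k-1}$ and $x_0\in X\cap\overline\tau$. Choose $c\in\mathcal C_{k+1}$ and $\eta$ as in (a) at $x_0$. By (c) and the inductive hypothesis, $\hat c(x_0)\le\la t_\tau(x_0)\ra+\hat h_k(x_0)$. Also $t_\tau h_k=0$. Lemma \ref{step} gives $\alpha$ such that $t_\tau+\alpha h_k$ has both required properties on a neighborhood of $x_0$ in $X\cap\overline\tau$. Now choose $\Sigma_k$ and the $\alpha_\sigma$ by the Lebesgue number argument of Proposition \ref{main}.

For each $x$, the classes $\la t_{\sigma_K(x)}(x)\ra$ are at most $f(x)$. By (a) and (b), they eventually dominate any given $e\ll f(x)$. Lemma \ref{linear}(i) and \eqref{sup} therefore give $\la Y(x)\ra=f(x)+\la Z(x)\ra$.

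By (d), \eqref{sup} and (F1), we have $\la Z\ra\in\W(A)$. Hence there is $n$ with $\la Y_K(x)\ra\le n\la1\ra$ for all $K$ and $x$. Proposition \ref{band} gives $\la Y\ra\le(m+1)n\la1\ra$, so $\la Y\ra\in\W(A)$ as well. Let $y$ and $z$ represent these two classes.
\end{proof}

\begin{theorem}\label{thm:rep}
Let $X$ be a finite dimensional compact metric space, and let $A$ be a separable unital $\C(X)$-algebra whose fibers have stable rank one. Then $[a]\mapsto[\hat a]$ defines an isomorphism of ordered groups
\[
\K(A)\cong\mathrm G(\Gb(A)),
\]
and this group is lattice ordered. In particular,
\[
\K(\C(X,D))\cong\mathrm G(\mathrm{Lsc}_{\mathrm b}(X,\W(D)))
\]
for every separable unital C$^*$-algebra $D$ of stable rank one.
\end{theorem}
\begin{proof}
The map is a positive homomorphism, and it is surjective by Proposition \ref{realize}. Suppose $[\hat a]\le[\hat b]$, so that $\hat a+f\le\hat b+f$ for some $f\in\Gb(A)$. Writing $\hat y=f+\hat z$, we get $\hat a+\hat y\le\hat b+\hat y$. Then $[a]\le[b]$ by Theorem \ref{thm:interp}(i). So the map is an order isomorphism.

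Let $f,g\in\Gb(A)$, and define $f\wedge g$ pointwise by (F4). Given $e\ll(f\wedge g)(x_0)$, choose $a\in M_\infty(A)_+$ with $\hat a(x_0)=(f\wedge g)(x_0)$, and $\eps>0$ with $e\ll\hat a_{(\eps)}(x_0)$. By \eqref{open2}, $\hat a_{(\eps)}\le f\wedge g$ near $x_0$. Thus $f\wedge g\in\Gb(A)$.

If $[f_1]-[f_2]\le[f],[g]$, there is $f_3$ such that $f_1+f_3$ is below both $f+f_2+f_3$ and $g+f_2+f_3$. By (F4), it is below $(f\wedge g)+f_2+f_3$. Hence $[f\wedge g]$ is the infimum of $[f]$ and $[g]$. Every pair in the group is a translate of such a pair.
\end{proof}

Finite dimensionality cannot be dropped. The obstruction comes from Chern classes, in the spirit of \cite{Vil}.

\begin{example}\label{ex}
Let $L_n$ be the tautological line bundle over $\mathbb{CP}^n$, and let $A_n$ be the algebra of endomorphisms of $L_n\oplus\mathbb C$. The unitization $A$ of $\bigoplus_nA_n$ is a separable continuous field over the one-point compactification of $\bigsqcup_n\mathbb{CP}^n$, with fibers $M_2$ and $\mathbb C$. Let $p_n\in A_n$ be the projection onto $L_n$. Put $a=(p_n/n)_n$ and $b=((1-p_n)/n)_n$, so that $\hat a=\hat b$. We claim that $[a]$ and $[b]$ have no infimum in $\K(A)$. In particular, they are not comparable.

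Suppose that $[y]-[z]$ is an infimum. We may assume $y\preceq a\oplus z$ and $y\preceq b\oplus z$, with $z\in M_r(A)_+$. Given $x\in\mathbb{CP}^n$, take a function $\lambda\ge0$ with $\lambda(x)=1$, supported in a set on which $L_n$ is trivial. Then $\lambda a\preceq a,b$, so $[\lambda a]\le[y]-[z]$. It follows that $\operatorname{rank}y(x)=\operatorname{rank}z(x)+1$.

On a compact set $F\subseteq\mathbb{CP}^n$ where $z$ has constant rank, the ranges of $y$ and $z$ are therefore vector bundles $E_y$ and $E_z$, with $L_n\oplus E_z\cong E_y\cong\mathbb C\oplus E_z$. Taking determinants, $L_n$ is trivial on $F$, and hence on a neighborhood of $F$. For $j=0,\dots,2r$, we can thus choose successively an open set $U_j$ on which $L_n$ is trivial, containing the compact set
\[
\{x\mid\operatorname{rank}z(x)\le j\}\setminus(U_0\cup\dots\cup U_{j-1}),
\]
on which the rank equals $j$. These $2r+1$ open sets cover $\mathbb{CP}^n$, so $c_1(L_n)^{2r+1}=0$. This is false for $n\ge2r+1$.
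\end{example}

\section{Dimension functions}

The state space of a lattice ordered group with order unit is a Bauer simplex, whose extreme points are the states that preserve infima \cite[Chapters 10 and 12]{Goo}. So, in the setting of Theorem \ref{thm:rep}, $\DF(A)$ is the Bauer simplex of states on $\Gb(A)$. We now determine when $\LDF(A)$ is dense in it.

Let $D$ be a unital C$^*$-algebra and write $u=\la1\ra$. By \cite{BH}, $\LDF(D)$ consists of the maps $d_\tau(a)=\lim_n\tau(a^{1/n})$, where $\tau$ ranges over the compact set $\QT(D)$ of normalized $2$-quasitraces. The radius of comparison $\rc(D)$ is the infimum of those $r>0$ for which $a\le b$ in $\W(D)$ whenever $d_\tau(a)+r<d_\tau(b)$ for all $\tau$. We need two standard facts about $a,b\in\W(D)$.
\begin{enumerate}[(F1)]
\setcounter{enumi}{4}
\item If $d(a)<d(b)$ for all $d\in\DF(D)$, then $ka+u+w\le kb+w$ for some $k\ge1$ and $w\in\W(D)$ \cite[Lemma 2.8]{BR}.
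\item If $a'\ll a$ and $d_\tau(a)+s<d_\tau(b)$ for all $\tau$, then there is $b'\ll b$ with $d_\tau(a')+s<d_\tau(b')$ for all $\tau$.
\end{enumerate}
The second follows by compactness, since the functions $\tau\mapsto d_\tau(b')$ are lower semicontinuous and a continuous function of $\tau$ lies between $d_\tau(a')$ and $d_\tau(a)$.

Now let $D$ be separable of stable rank one. For $n\ge1$, let $I_n(D)$ be the set of $e\in\W(D)$ such that $e\ll e^+$ for some $e^+\in\W(D)$ with $d_\tau(e^+)<n$ for all $\tau$. Every element of $I_n(D)$ is compactly contained in another. Moreover,
\begin{equation}\label{stable}
e\in I_n(D)\quad\Longrightarrow\quad ke\le(kn-1)u\ \text{ for some }k\ge1,
\end{equation}
and then the same holds for all multiples of $k$. Indeed, for $d\in\DF(D)$, the map $a\mapsto\sup_\eps d(a_{(\eps)})$ belongs to $\LDF(D)$ by \cite[Proposition 4.1]{Ror}, so $d(e)<n$. By (F5), $k_0e+u+w\le k_0nu+w$ for some $k_0$ and some $w\le Mu$. Iterate this $M+1$ times and cancel multiples of $u$ by (F3).

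The next lemma adapts ideas from the treatment of ranks and of the radius of comparison in \cite{APRT}.

\begin{lemma}\label{directed}
Let $D$ be separable, unital and of stable rank one.
\begin{enumerate}[\rm(i)]
\item Each $I_n(D)$ is upward directed.
\item If $p\in\mathbb N$ and $e\le pu$ for all $e\in I_1(D)$, then $\rc(D)\le p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Let $e_i\ll e_i'\in I_n(D)$ for $i=1,2$. Choose $k$ with $ke_i'\le(kn-1)u$ for both $i$, and put $M=kn$. By (F2) there are $c_i$ with $e_i+c_i\le Mu\le e_i'+c_i$. Let $c=c_1\wedge c_2$. In the lattice ordered group $\K(D)$,
\[
k[c]=k[c_1]\wedge k[c_2]\ge(kM-kn+1)[u].
\]
By (F6) there is $c'\ll c$ with $d_\tau(c')>M-n$ for all $\tau$. Choose $e^+$ with $c'+e^+\le Mu\le c+e^+$. As $Mu$ is compact, there is $e\ll e^+$ with $Mu\le c+e$. Then $e\in I_n(D)$ and $e_i+c\le Mu\ll e+c$. So $e_i\le e$ by (F3).

(ii): Suppose $d_\tau(a)+p<d_\tau(b)$ for all $\tau$, and let $a'\ll a''\ll a$. By (F6) there is $b'\ll b$ with $d_\tau(a'')+p<d_\tau(b')$ for all $\tau$. Choose $M>p$ with $b\le Mu$, then $c$ with $b'+c\le Mu\le b+c$, and then $c'\ll c$ with $Mu\le b+c'$. Since $d_\tau(a''+c)<M-p$, both $a'+c'$ and $(M-p)u$ lie in $I_{M-p+1}(D)$. By (i) they have a common upper bound $e\ll e^+$, where $d_\tau(e^+)<M-p+1$ for all $\tau$.

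By (F2), $e^+=(M-p)u+g^+$ for some $g^+$. Hence $e\le(M-p)u+g$ for some $g\ll g^+$. Then $g\in I_1(D)$, so $g\le pu$. Thus $a'+c'\le Mu\ll b+c'$, and $a'\le b$ by (F3). As $a'\ll a$ was arbitrary, $a\le b$.
\end{proof}

\begin{theorem}\label{thm:dense}
Let $X$ be a finite dimensional compact metric space, and let $A$ be a unital $\C(X)$-algebra.
\begin{enumerate}[\rm(i)]
\item If $\sup_x\rc(A_x)<\infty$, then $\LDF(A)$ is dense in $\DF(A)$.
\item The converse holds if $A$ is separable and its fibers have stable rank one.
\end{enumerate}
\end{theorem}
\begin{proof}
(i): Suppose that $d_0\in\DF(A)$ is not in the closure of the convex set $\LDF(A)$. Separate it from this closure by a linear combination of evaluations, which we may take with rational coefficients. After subtracting a constant and scaling, we obtain $a,b\in M_\infty(A)_+$ with $d_0(a)>d_0(b)$ and $d(a)+1\le d(b)$ for all $d\in\LDF(A)$. Let $r>\sup_x\rc(A_x)$ be an integer. Quasitraces on the fibers pull back to $A$, so $r\hat a\le r\hat b$. Proposition \ref{band} gives $d_0(a)\le d_0(b)$, a contradiction.

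(ii): By Lemma \ref{directed}(i) and separability, $I_1(A_x)$ has a cofinal increasing sequence. Let $f(x)\in\Cu(A_x)$ be its supremum, so that $e\ll f(x)$ if and only if $e\in I_1(A_x)$. Put $g(x)=f(x)\wedge2u$.

We first check that $g\in\Gb(A)$. Given $e\ll g(x_0)$, choose $a\in M_\infty(A)_+$ and $\eps>0$ with $e\ll\hat a_{(2\eps)}(x_0)$ and $\hat a(x_0)\ll g(x_0)$. Then $\hat a(x_0)\le2u$, and $k\hat a(x_0)\le(k-1)u$ for some $k$, by \eqref{stable}. By \eqref{open}, $\hat a_{(\eps)}$ satisfies both inequalities near $x_0$. Hence $\hat a_{(2\eps)}\le g$ near $x_0$.

By Proposition \ref{realize}, $\hat y=g+\hat z$ for some $y,z\in M_\infty(A)_+$. Let $\eps>0$. For each $x$ there is $e\in I_1(A_x)$ with $\hat y_{(\eps)}(x)\le e+\hat z(x)$. So $k\hat y_{(\eps)}(x)\le k(u+\hat z(x))$ for some $k$. By \eqref{open} and compactness, a common multiple $k$ satisfies $k\hat y_{(2\eps)}\le k(u+\hat z)$ on all of $X$. Proposition \ref{band} gives $d(y_{(2\eps)})\le1+d(z)$ for all $d\in\DF(A)$. Therefore
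\[
d(y)\le1+d(z)
\]
for all $d\in\LDF(A)$, and by the assumed density for all $d\in\DF(A)$.

Apply (F5) to $2\la y\ra$ and $3u+2\la z\ra$, and pass to sections. We obtain $k\geq1$ and $w\in\Gb(A)$ with $2kg+w\le3ku+w$. Say $w\le Mu$. Iterating $j=M+1$ times gives $2kjg\le(3kj+M)u$. With $n=2kj$ and $p=2n-1$, we conclude that $ng\le pu$ on $X$.

Fix $x$ and omit it from the notation. By (F4), $ng$ is the infimum of the elements $if+2(n-i)u$ for $0\le i\le n$. Hence
\[
f\wedge(p+1)u\le ng\le pu .
\]
If $f\wedge qu\le pu$ for some $q$, then $f\wedge(q+1)u\le(f\wedge qu)+u\le(p+1)u$. So $f\wedge(q+1)u\le f\wedge(p+1)u\le pu$. By induction, $f\wedge qu\le pu$ for all $q$. Every element of $I_1(A_x)$ lies below some $f\wedge qu$. Lemma \ref{directed}(ii) now gives $\rc(A_x)\le p$, and $p$ does not depend on $x$.
\end{proof}

\end{document}
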